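\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Short proofs of two theorems of Li and Ni on 4-dimensional mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Ni determined when the mapping torus of a prime $3$--manifold has infinite virtual first Betti number, and when the mapping torus of a virtually fibered $3$--manifold is virtually symplectic. This note contains short proofs of both results. For the first, the toroidal case becomes a count of valences in a graph. For the second, we replace Luttinger surgery by a single explicit $2$--form, which works for every fiber genus and also gives the Kodaira dimension.
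\end{abstract}

\section{Introduction}

The {\it virtual first Betti number} $vb_1(M)$ of a manifold $M$ is the supremum of $b_1$ over the finite covers of $M$. In dimension three it is known, by geometrization and the work of Kojima \cite{Ko}, Luecke \cite{Lu} and Agol \cite{Agol}.

\begin{theorem}[Agol et al.]\label{thm:3d}
Let $Y$ be a closed irreducible $3$--manifold. Then $vb_1(Y)=0$ if $Y$ is spherical, $vb_1(Y)\le3$ if a torus bundle over $S^1$ finitely covers $Y$, and $vb_1(Y)=\infty$ otherwise.
\end{theorem}

Baykur \cite{Bay} and Friedl--Vidussi \cite{FVCY} treated surface bundles over surfaces, and Li and Ni \cite{LN} treated $4$--dimensional mapping tori with prime fiber. Reducible fibers were later handled by Ni \cite{Ni}; see also \cite{Neo}.

Throughout, manifolds are smooth, connected and oriented, and monodromies preserve orientation. We write
$$Y\rtimes_fS^1=Y\times[0,1]/(y,1)\sim(f(y),0),$$
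and omit $f$ when it plays no role. The first result that we reprove is \cite[Theorem~1.2]{LN}.

\begin{theorem}[Li--Ni]\label{thm:vb}
Let $X=Y\rtimes S^1$, where $Y$ is a closed prime $3$--manifold.
\newline(1) For spherical $Y$ we have $vb_1(X)=1$.
\newline(2) For $Y=S^1\times S^2$, and for $Y$ finitely covered by a torus bundle over $S^1$, we have $vb_1(X)\le4$.
\newline(3) For every other $Y$ we have $vb_1(X)=\infty$.
\end{theorem}

The special case $X=Y\times S^1$ contains Agol's theorem, so that input cannot be avoided. We keep the division of \cite{LN} into hyperbolic, Seifert and JSJ fibers, and their two-line argument in the hyperbolic case. The savings are in the other two cases. For Seifert fibers, Li and Ni isotope the monodromy to a fiber-preserving map; we just divide $\pi_1(X)$ by the center of $\pi_1(Y)$. For JSJ fibers, they normalize the monodromy on the pieces and tori, and invoke covering theorems of Luecke and Kojima. We need none of this: it is enough that finitely many commutators survive in a finite quotient of $\pi_1(Y)$.

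A manifold is {\it virtually symplectic} if it has a symplectic finite cover. The Kodaira dimension of such a cover is denoted by $v\kappa$ (see Subsection~\ref{sub:kod}). Baykur and Friedl \cite{BF} showed that $Y\rtimes S^1$ is virtually symplectic when $Y$ is irreducible and all its JSJ pieces are hyperbolic. The second result that we reprove is the following generalization \cite[Theorem~1.7]{LN}.

\begin{theorem}[Li--Ni]\label{thm:vs}
Let $X=Y\rtimes S^1$, where $Y$ has a finite cover $F\rtimes S^1$ with $F$ a closed surface of genus $g$.
\newline(1) For $g=0$, $X$ is virtually symplectic, with $v\kappa(X)=-\infty$.
\newline(2) For $g=1$, $X$ is virtually symplectic exactly when $vb_1(X)\ge2$, and then $v\kappa(X)=0$.
\newline(3) For $g\ge2$, $X$ is virtually symplectic, with $v\kappa(X)=1$.
\end{theorem}

Here our method is different. In \cite{LN}, part (3) is proved by combining the Nielsen--Thurston and JSJ decompositions, factoring into Dehn twists, and performing three families of Luttinger surgeries. The value of $v\kappa$ then comes from Theorem~\ref{thm:vb} and the Li--Bauer bound on $b_1$ in Kodaira dimension zero. Part (2) has a separate proof, which uses Gabai's theorem on the singular Thurston norm and the theorem of Geiges \cite{Ge}.

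We obtain all three parts from one construction. Join a nowhere vanishing closed $1$--form on $Y$ to its pullback under the monodromy by a path $\alpha_t$ of such forms. Although the class of $\alpha_t$ varies, $dt\wedge\alpha_t$ is a closed form on $X$. It can therefore play the part of the area form of the base in Thurston's construction \cite{ThS} of symplectic forms on surface bundles. The other ingredient is a lemma of Friedl and Vidussi \cite{FV}, whose proof we include.

Section~\ref{sec:vb} contains the proof of Theorem~\ref{thm:vb}. The symplectic form is constructed in Section~\ref{sec:sympl}, and Theorem~\ref{thm:vs} is deduced in Section~\ref{sec:vs}. No result of \cite{LN} is assumed.

\section{Virtual Betti numbers}\label{sec:vb}

\subsection{Covers of mapping tori}

The number $vb_1$ depends only on the fundamental group. It is unchanged on passing to a subgroup of finite index, and it does not increase on passing to a quotient. The next lemma is standard; part (b) is also \cite[Lemma~2.1]{LN}.

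\begin{lemma}\label{lem:cov}
Let $X=Y\rtimes_fS^1$ with $Y$ closed.
\newline(a) Each finite cover of $X$ is a mapping torus of a finite cover of $Y$.
\newline(b) For each finite cover $\widetilde Y$ of $Y$, some power of $f$ lifts to a diffeomorphism $\widetilde f$ of $\widetilde Y$, and $\widetilde Y\rtimes_{\widetilde f}S^1$ finitely covers $X$.
\newline(c) $b_1(X)-1$ is the dimension of the fixed space of $f$ on $H^1(Y;\Q)$, or equivalently on $H_1(Y;\Q)$.
\end{lemma}
\begin{proof}
For (a), compose the covering map with $X\to S^1$ and take a component of a fiber. For (b), $f$ permutes the finitely many isomorphism classes of covers of $Y$ of a given degree, so a power of $f$ fixes the class of $\widetilde Y$. Part (c) is the Wang sequence.
\end{proof}

By (b), we are free to replace $Y$ by a finite cover and $f$ by a power. In the next three subsections, $X=Y\rtimes_fS^1$ and $Y$ is a closed irreducible $3$--manifold that is neither spherical nor finitely covered by a torus bundle. In each case we show that $vb_1(X)=\infty$.

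\subsection{Hyperbolic fibers}\label{sub:hyp}

If $Y$ is hyperbolic, then $\mathrm{Out}(\pi_1(Y))$ is finite by Mostow rigidity. So $\pi_1(Y)\times\Z$ has finite index in $\pi_1(X)$, and $vb_1(X)\ge vb_1(Y)=\infty$.

\subsection{Seifert fibers}\label{sub:sfs}

If $Y$ is Seifert fibered, we may pass to a finite cover and assume that it is a circle bundle over a closed oriented surface $B$ of genus at least two \cite{Sc}. The fiber generates the center $Z$ of $\pi_1(Y)$, so $f$ induces an automorphism of $\pi_1(Y)/Z=\pi_1(B)$. By the Dehn--Nielsen--Baer theorem \cite[Theorem~8.1]{FM}, its outer class is realized by a diffeomorphism $h$ of $B$. After squaring $f$, we may assume that $h$ preserves orientation. Thus
$$\pi_1(X)/Z\cong\pi_1(B\rtimes_hS^1).$$
The $3$--manifold $B\rtimes_hS^1$ is irreducible and its group is not virtually solvable. Hence $vb_1(X)\ge vb_1(B\rtimes_hS^1)=\infty$ by Theorem~\ref{thm:3d}.

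\subsection{Fibers with JSJ tori}\label{sub:jsj}

Suppose that the union $\mathcal T$ of the JSJ tori of $Y$ is nonempty. We use the following standard facts \cite[Chapter~1]{AFW}. The surface $\mathcal T$ is unique up to isotopy. Each piece of $Y$ cut along $\mathcal T$ is $\pi_1$--injective, and is hyperbolic or Seifert fibered. Its group contains a free group of rank two, unless the piece is $T^2\times I$ or the twisted $I$--bundle over the Klein bottle. We also use Hempel's theorem \cite{He} that $\pi_1(Y)$ is residually finite.

A piece $T^2\times I$ occurs only in a torus bundle. If all pieces are twisted $I$--bundles, then a torus bundle doubly covers $Y$. Both possibilities have been excluded. So every piece has nonabelian group, and the group of some piece $M_0$ contains a free group $\langle x,y\rangle$ of rank two.

The idea of reading off $b_1$ from the graph attached to a finite quotient is old; see Lubotzky \cite{Lub}, and for tori \cite{Ko,Lu,LoN}. It takes the following simple form here.

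\begin{lemma}\label{lem:tori}
For every $n\ge1$ there is a finite cover $\widetilde Y$ of $Y$ in which $n$ components of the preimage of $\mathcal T$ are linearly independent in $H_2(\widetilde Y;\Q)$.
\end{lemma}
\begin{proof}
Let $k=(2n)!$. Pick a nontrivial commutator in the group of each piece, taking $[x^k,y^k]$ for $M_0$. Choose a finite quotient $q$ of $\pi_1(Y)$ that kills none of them, and let $\widetilde Y$ correspond to $\ker q$.

Let $T$ be a boundary torus of a piece $M$. Each piece of $\widetilde Y$ over $M$ has $[q(\pi_1M):q(\pi_1T)]$ boundary tori over $T$. The group $q(\pi_1T)$ is abelian and $q(\pi_1M)$ is not, so this index is at least $2$. For $M=M_0$ it exceeds $2n$, because a subgroup of index at most $2n$ contains all $k$-th powers, while $q(x)^k$ and $q(y)^k$ do not commute.

Let $\Gamma$ be the connected graph dual to the preimage of $\mathcal T$. All its valences are at least $2$ and one exceeds $2n$, so
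$$2b_1(\Gamma)-2=\sum_v(\mathrm{val}(v)-2)\ge2n-1.$$
Hence more than $n$ edges lie outside a maximal tree. Each of the corresponding tori is crossed once by a loop missing the others, so these tori are independent.
\end{proof}

Now isotope $f$ so that $f(\mathcal T)=\mathcal T$, and lift a power of $f$ to $\widetilde Y$. The lift permutes the tori over $\mathcal T$, so a further power fixes all their homology classes, and hence their Poincar\'e duals. By Lemma~\ref{lem:cov}, $X$ has a finite cover with $b_1\ge n+1$. Therefore $vb_1(X)=\infty$.

\subsection{Proof of Theorem~\ref{thm:vb}}

Lemma~\ref{lem:cov}(a) and (c) give $1\le vb_1(X)\le1+vb_1(Y)$. With Theorem~\ref{thm:3d} and $vb_1(S^1\times S^2)=1$, this proves (1) and (2). In case (3), $Y$ is irreducible. By geometrization it is hyperbolic, or Seifert fibered, or has a JSJ torus, and Subsections~\ref{sub:hyp}--\ref{sub:jsj} apply.\qed

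\begin{remark}
Lemma~\ref{lem:tori} also proves Theorem~\ref{thm:3d} for manifolds with JSJ tori. So the theorems of Kojima and Luecke are not needed even indirectly.
\end{remark}

\section{Symplectic forms on mapping tori}\label{sec:sympl}

In this section $Y=F\rtimes S^1$, where $F$ is a closed surface of genus $g$.

\subsection{Nonsingular $1$--forms}

We call a $1$--form on $Y$ {\it nonsingular} if it is closed and nowhere zero. A class in $H^1(Y;\R)$ is {\it nonsingular} if such a form represents it. The nonsingular classes form an open set.

We need the uniqueness of fibrations in the following form \cite{LB}: {\it two nonsingular forms in the same rational class differ by a diffeomorphism isotopic to the identity.} (Laudenbach and Blank prove this for all real classes. The rational case is also the fact behind \cite[Lemma~3.2]{LN}.)

\begin{lemma}\label{lem:path}
Let $C$ be a connected open set of nonsingular classes. Any two nonsingular forms with classes in $C$ are joined by a smooth path of such forms.
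\end{lemma}
\begin{proof}
These forms make up an open subset of the space of closed $1$--forms with the $C^0$ norm. Its components are open, and their images in $H^1(Y;\R)$ are open sets that cover $C$. If two images meet, they share a rational class, and then the two components coincide by uniqueness of fibrations. As $C$ is connected, there is only one component. Any two of its points are joined by a polygonal path, which we reparametrize to be smooth.
\end{proof}

The next lemma is the integral case of \cite[Lemma~2.2]{FV}, and we follow the proof given there. We fix the sign of Poincar\'e duality by $\int_Ya\wedge PD(c)=a(c)$.

\begin{lemma}[Friedl--Vidussi]\label{lem:beta}
Let $\alpha$ be nonsingular, and let $c\in H_1(Y;\Z)$ satisfy $m=\int_c\alpha>0$. Then $PD(c)$ is represented by a closed $2$--form $\beta$ with $\alpha\wedge\beta>0$ everywhere.
\end{lemma}
\begin{proof}
Choose a vector field $V$ with $\alpha(V)=1$. Its flow $\phi$ preserves $\alpha$, by Cartan's formula. Given $y\in Y$, take a loop $\gamma\co\R/\Z\to Y$ in the class $c$ with $\gamma(0)=y$, and put
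$$\delta(u)=\phi_{h(u)}(\gamma(u)),\qquad h(u)=mu-\int_0^u\gamma^*\alpha.$$
The function $h$ is periodic, so $\delta$ is a loop through $y$ in the class $c$, and $\alpha(\delta')=\alpha(\gamma')+h'=m>0$. After a small perturbation fixing $y$, $\delta$ is embedded and still has $\alpha(\delta')>0$. It has an oriented neighborhood $S^1\times D^2$ on which $\alpha(\partial_u)>0$. Pull back from $D^2$ a nonnegative bump form that has integral one and is positive at the center. This gives a closed form $\beta_y$ representing $PD(c)$, with $\alpha\wedge\beta_y\ge0$ everywhere and $\alpha\wedge\beta_y>0$ near $y$. By compactness, an average of finitely many $\beta_y$ has the required property.
\end{proof}

For nonsingular $\alpha$, let $e(\alpha)\in H^2(Y;\Z)$ be the Euler class of the plane field $\ker\alpha$, cooriented by $\alpha$. Put $\chi(\alpha)=\int_Y\alpha\wedge e(\alpha)$.

\begin{lemma}\label{lem:sign}
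The number $\chi(\alpha)$ is positive, zero or negative according as $g=0$, $g=1$ or $g\ge2$.
\end{lemma}
\begin{proof}
If $[\alpha]$ is rational, then $\alpha$ defines a fibration with connected fiber $F'$, and $\chi(\alpha)$ is a positive multiple of $\chi(F')$. The sign of $\chi(F')$ is that of $\chi(F)$, since it records whether $\pi_1(Y)$ is cyclic, noncyclic solvable, or nonsolvable. In general, $e$ is constant near $\alpha$. So the linear function $a\mapsto\int_Ya\wedge e(\alpha)$ has the stated sign at all rational points near $[\alpha]$, and therefore at $[\alpha]$.
\end{proof}

\subsection{The construction}

\begin{prop}\label{prop:form}
Let $X=Y\rtimes_fS^1$. Suppose that $f$ preserves a class $c\in H_1(Y;\Z)$, up to torsion, and a nonempty connected open set $C$ of nonsingular classes. Suppose also that $a(c)>0$ for all $a\in C$. Then $X$ is symplectic.
\end{prop}
\begin{proof}
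By Lemma~\ref{lem:path} there is a smooth path $\alpha_t$, $0\le t\le1$, of nonsingular forms with classes in $C$, such that $\alpha_1=f^*\alpha_0$. We take it constant near both ends. It defines a $1$--form $\alpha$ on $X$, and $dt\wedge\alpha$ is closed because each $\alpha_t$ is closed on $Y$.

For each $t$, Lemma~\ref{lem:beta} gives a form $\beta$ in the class $PD(c)$ with $\alpha_t\wedge\beta>0$, and the same $\beta$ works for nearby $t$. If $\beta_0$ works at $t=0$, then $f^*\beta_0$ works at $t=1$. So there are closed forms $\beta_0,\dots,\beta_r=f^*\beta_0$ in the class $PD(c)$, and a partition of unity $\rho_0,\dots,\rho_r$ on $[0,1]$, such that $\alpha_t\wedge\beta_i>0$ for $t\in\mathrm{supp}\,\rho_i$, with $\rho_0=1$ near $0$ and $\rho_r=1$ near $1$. Write $\beta_i=\beta_0+d\lambda_i$, and on $Y\times[0,1]$ set
$$\eta=\beta_0+d\Big(\sum_i\rho_i(t)\lambda_i\Big).$$
This closed form equals $\beta_0$ near $t=0$ and $f^*\beta_0$ near $t=1$, so it descends to $X$. It restricts to $\sum_i\rho_i(t)\beta_i$ on $Y\times\{t\}$. Hence $dt\wedge\alpha\wedge\eta$ is a volume form, by which we orient $X$. The closed form
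\begin{equation}\label{eq:form}
\Omega_s=\eta+s\,dt\wedge\alpha
\end{equation}
satisfies $\Omega_s^2=\eta^2+2s\,dt\wedge\alpha\wedge\eta$. It is therefore symplectic for $|s|$ large. It induces the chosen orientation if $s>0$, and the opposite one if $s<0$.
\end{proof}

\subsection{The Kodaira dimension}\label{sub:kod}

Let $(X,\omega)$ be a minimal closed symplectic $4$--manifold whose canonical class satisfies $K^2=0$. By definition, its Kodaira dimension $\kappa$ is $-\infty$, $0$ or $1$ according as $K\cdot[\omega]$ is negative, zero or positive. The Kodaira dimension does not depend on $\omega$ \cite{Li} and is unchanged in finite covers \cite{LZ}, so $v\kappa$ is well defined. For $g=1$ we shall use Liu's theorem \cite{Liu}: {\it a minimal closed symplectic $4$--manifold with $K\cdot[\omega]<0$ is $\mathbb CP^2$ or an $S^2$--bundle over a surface.}

\begin{prop}\label{prop:kod}
In Proposition~\ref{prop:form}, $\kappa(X)$ is $-\infty$, $0$ or $1$ according as $g=0$, $g=1$ or $g\ge2$.
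\end{prop}
\begin{proof}
Every sphere in $X$ is homotopic into a fiber, so it has square zero, and $X$ is minimal. A mapping torus has zero Euler characteristic and signature, so $K^2=2\chi(X)+3\sigma(X)=0$.

The form $\Omega_s$ of (\ref{eq:form}) is positive on the oriented plane field $\xi=\ker dt\cap\ker\alpha$, and the pair $(dt,\alpha)$ trivializes $TX/\xi$. Hence $K=-e(\xi)$. Evaluating in the symplectic orientation, we get
$$K\cdot[\Omega_s]=-\mathrm{sign}(s)A-|s|\int_0^1\chi(\alpha_t)\,dt,\qquad\text{where }A=\int_Xe(\xi)\wedge\eta.$$
For $g\ne1$, take $s$ large and apply Lemma~\ref{lem:sign}. For $g=1$ the integral of $\chi(\alpha_t)$ vanishes, so $K\cdot[\Omega_s]$ takes both values $A$ and $-A$. Since $X$ is aspherical, Liu's theorem shows that neither is negative. Thus $A=0$ and $\kappa(X)=0$.
\end{proof}

\section{Virtual symplecticity}\label{sec:vs}

The remaining input is Thurston's theorem \cite[Theorems~2, 3 and~5]{ThN}: {\it if $Y=F\rtimes S^1$ with $g\ge2$, then the nonsingular classes form the union of the open cones over some of the finitely many top-dimensional faces of the Thurston norm ball.} We use only that this set has finitely many components.

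\begin{proof}[Proof of Theorem~\ref{thm:vs}]
By Lemma~\ref{lem:cov} we may assume that $Y=F\rtimes S^1$. By Propositions~\ref{prop:form} and~\ref{prop:kod}, existence and the value of $v\kappa$ will follow once we find suitable $c$ and $C$ in a finite cover.

(1) Here $Y=S^2\times S^1$, and $f^2$ acts trivially on $H_1(Y;\Z)=\Z$. Let $c$ be a generator and $C=\{a\mid a(c)>0\}$.

(2) A symplectic finite cover of $X$ has $b_2\ge1$ and $2-2b_1+b_2=0$, so it has $b_1\ge2$.

Conversely, let $vb_1(X)\ge2$. Finite covers of torus bundles are torus bundles, so by Lemma~\ref{lem:cov}(a) we may assume that $b_1(X)\ge2$. By Lemma~\ref{lem:cov}(c), $f$ fixes a class $c\in H_1(Y;\Z)$ of infinite order, up to torsion. Let $C=\{a\mid a(c)>0\}$. It remains to see that every nonzero class is nonsingular. Write $Y=T^2\rtimes_LS^1$ with $L$ linear, and let $\theta$ be the coordinate on the base. By the Wang sequence, every class is represented by a form $p\,d\theta+\ell$, where $p\in\R$ and $\ell$ is an $L$--invariant constant $1$--form on $T^2$. Such a form is either zero or nowhere zero.

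(3) The monodromy permutes the finitely many components of the set of nonsingular classes. After passing to a power, it preserves a component $C$. By Lemma~\ref{lem:path}, all nonsingular forms $\alpha$ with class in $C$ have the same Euler class $e$. In particular $f^*e=e(f^*\alpha)=e$. Define $c$ by $PD(c)=-e$. Then $f$ fixes $c$, and $[\alpha](c)=-\chi(\alpha)>0$ by Lemma~\ref{lem:sign}.
\end{proof}

The proof of (3) shows that $X$ itself is symplectic whenever $g\ge2$ and $f$ preserves a fibered cone of $Y$. This is weaker than the hypothesis of \cite[Proposition~3.3]{LN}, which asks $f$ to fix the class of a fiber.

\begin{example}
Let $Y=F\times S^1$ with $g\ge2$, and let $f(x,\theta)=(x,\theta+u(x))$, where $u\co F\to S^1$ is not null-homotopic. A class $a$ is nonsingular exactly when its value $p$ on the circle factor is nonzero, and $f^*a=a+p[du]$. So no positive power of $f$ fixes a nonsingular class. Nevertheless $f$ preserves the cone $\{p>0\}$, and (\ref{eq:form}) is a symplectic form on $Y\rtimes_fS^1$.
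\end{example}

\end{document}
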